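\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Cal}{\mathcal{C}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\osc}{osc}

\title[Convergence of combinatorial Calabi flow with surgery]{Convergence of combinatorial Calabi flow with surgery to the smooth Calabi flow on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The combinatorial Calabi flow with surgery was designed by analogy with the Calabi flow on Riemannian surfaces. We prove that its area-weighted version converges to the smooth Calabi flow as the triangulation is refined, for every smooth initial metric on a closed oriented surface. No condition is imposed on the angles or the vertex degrees, and the initial triangulation need not be Delaunay. We only ask that $h\log(1/\delta)$ be small, where $h$ is the mesh size and $\delta$ is the least distance between two vertices. The $L^2$ error is $O(h\sqrt{\log(1/\delta)})$, uniformly for all time if the genus is positive. We also show that without the evolving area weights the limit is a linear equation.
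\end{abstract}

\maketitle

\section{Introduction}\label{s1}
\subsection{Backgrounds and main results}
Curvature flows are a standard way to find canonical metrics. On a closed Riemannian surface $(S,g)$, the flow of Calabi \cite{Ca} is $\partial_tg(t)=2\Delta_{g(t)}K_{g(t)}\cdot g(t)$, where the factor $2$ fixes the unit of time. If we write $g(t)=e^{2U}g$ and $F=K_{g(t)}$, it becomes
\begin{equation}\label{calabi}
e^{2U}\partial_tU=\Delta F,\qquad e^{2U}F=K_g-\Delta U,\qquad U(0)=0,
\end{equation}
where $\Delta=\Delta_g$. Chru\'sciel \cite{Ch} proved that the solution exists for all time and converges smoothly to a metric of constant curvature. Other proofs are due to Chen \cite{Chen} and Struwe \cite{St}.

Curvature flows on triangulated surfaces began with the combinatorial Ricci flow of Chow-Luo \cite{CL}. Luo \cite{L} introduced the combinatorial Yamabe flow for vertex scaling of piecewise linear metrics, and Ge \cite{Ge} introduced combinatorial Calabi flows. Building on Bobenko-Pinkall-Springborn \cite{BPS}, Gu-Luo-Sun-Wu \cite{GLSW} allowed the triangulation to change by flips and proved a discrete uniformization theorem. Zhu-Xu \cite{ZX} used this theory to define the combinatorial Calabi flow with surgery, and proved that it converges as $t\to\infty$ from any initial polyhedral metric. Xu \cite{X} then studied the versions in which the curvature and the Laplace operator are divided by a power of the conformal factor. Bian-Xu \cite{BX} have recently considered infinite triangulations.

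In these works the vertex set is fixed, and the relation to \eqref{calabi} is an analogy. Refinement of the triangulation has been studied for the stationary problem. Gu-Luo-Wu \cite{GLW}, Wu-Zhu \cite{WZ} and Luo-Wu-Zhu \cite{LWZ} proved that discrete uniformizations of closed surfaces converge to the smooth ones. They assume that the angles are bounded below and that the Delaunay condition holds with a uniform margin, so that no flip occurs. Luo-Sun-Wu \cite{LSW} and Lin-Liu \cite{LL} treated equilateral approximations of plane domains, the latter with flips. To our knowledge, it has not been shown for any class of triangulations that a combinatorial Calabi flow approximates the Calabi flow. The equation has order four and no maximum principle, and a flow with surgery does not even keep its triangulation.

In this paper we prove such a theorem, with no assumption on the shapes of the triangles. For a geodesic triangulation of $(S,g)$, let $h$ be the largest diameter of a triangle, and let $\delta$ be the smaller of $1/3$ and the least distance between two vertices. Let $b_i$ be one third of the area of the Euclidean triangles at the vertex $v_i$. The flow in the following theorem is
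\begin{equation}\label{introflow}
b_ie^{2u_i}\frac{du_i}{dt}=\sum_{j\sim i}\omega_{ij}(f_j-f_i),\qquad f_i=\frac{K_i}{b_ie^{2u_i}},\qquad u(0)=0.
\end{equation}
Here $K_i$ is the combinatorial curvature, and $\omega_{ij}$ are the cotangent weights of a Delaunay triangulation of the evolving polyhedral metric $d_{u(t)}$. This is the flow of \cite{X} with exponent $2$.

\begin{theorem}\label{main}
Let $(S,g)$ be a closed connected oriented Riemannian surface, and let $(U,F)$ solve \eqref{calabi}. Let $T=\infty$ if $\chi(S)\le0$, and let $T$ be any finite number if $S$ is a sphere. There are $c,C>0$, depending only on $g$ and $T$, with the following property. For every geodesic triangulation with $h\log(1/\delta)\le c$, the combinatorial Calabi flow with surgery \eqref{introflow} exists on $[0,T)$. For all $t\in[0,T)$, all vertices $v_i,v_j$ and all intervals $I\subset[0,T)$ of length at most $1$,
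\begin{gather}
\sum_i b_i|u_i(t)-U(t,v_i)|^2+\int_I\sum_i b_i|f_i(s)-F(s,v_i)|^2ds\le Ch^2\log\frac1\delta,\label{est1}\\
|u_i(t)-U(t,v_i)|+|d_{u(t)}(v_i,v_j)-\dist_{e^{2U(t)}g}(v_i,v_j)|\le C\sqrt{h\log\frac1\delta}.\label{est2}
\end{gather}
If $T=\infty$, then $u(t)$ has a limit $u(\infty)$, and $\sum_ib_i|u_i(t)-u_i(\infty)|^2\le Ce^{-ct}$.
\end{theorem}

Angles may be arbitrarily close to $0$ or $\pi$, degrees may be unbounded, and edges may be as short as $e^{-c/h}$. The constants do not depend on the number of surgeries. The exponential rate of convergence is also independent of the triangulation.

The flow of \cite{ZX} has no area factors. We identify its limit as well.

\begin{theorem}\label{main0}
Let $(S,g)$ be as above, of any genus. Suppose that the triangulation has $n$ vertices and that the equal weights $a_i=\Area(S,g)/n$ are $N$-admissible in the sense of Definition \ref{weights}. Then, after a constant rescaling of time, the Euclidean combinatorial Calabi flow with surgery of \cite{ZX} satisfies the conclusions of Theorem \ref{main} with $T=\infty$ and $f_i=K_i/a_i$, where now $(U,F)$ solves the linear problem
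\[
\partial_tU=\Delta F,\qquad F=K_g-\Delta U,\qquad U(0)=0.
\]
The constants depend only on $g$ and $N$.
\end{theorem}

On thin triangles the cotangent weights depend violently on $u$, so we do not compare the Laplace operators of different metrics edge by edge. A formula for the variation of Voronoi areas shows that every metric $d_u$ with bounded $u$ and bounded total curvature maps almost conformally to $(S,g)$. We deduce that the \emph{inverses} of the Laplace operators met along the flow are all close to a single symmetric operator. This is enough for an error estimate.

The description of discrete conformality by ideal hyperbolic triangles comes from \cite{BPS,GLSW,P}. Comparing with an elliptic projection is a classical device \cite{W}, and so is the relative entropy method \cite{D}. Our use of the Calabi energy is modelled on the smooth theory \cite{Chen,St}. The role of the circumradius in interpolation is known from \cite{KT}. For linear discrete harmonic functions in the plane, convergence without shape conditions was proved in \cite{GJN}.

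\subsection{Notations and definitions}
A geodesic triangulation of $(S,g)$ is a triangulation whose edges are minimizing geodesics. Its vertex set is denoted by $V$. Replacing each triangle by the Euclidean triangle with the same side lengths gives a piecewise linear (PL) metric $d_0$ on $(S,V)$.

Vertex scaling by $u\in\R^V$ multiplies the length of an edge $ij$ by $e^{(u_i+u_j)/2}$. Thus our $u$ is twice the conformal factor of \cite{ZX}. Start from a Delaunay triangulation of $d_0$, scale continuously, and flip an edge whenever it is about to violate the Delaunay condition. Such a flip is called a surgery. The result is a PL metric $d_u$, defined for all $u\in\R^V$; see Theorem \ref{glsw}. Its combinatorial curvature $K_i(u)$ is $2\pi$ minus the cone angle at $v_i$.

If $\theta,\theta'$ are the angles facing an edge $ij$ of a Delaunay triangulation of $d_u$, we set $\omega_{ij}=\frac12(\cot\theta+\cot\theta')\ge0$ and
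\[
(L(u)\varphi)_i=\sum_{j\sim i}\omega_{ij}(\varphi_i-\varphi_j),\qquad
\E_u(\varphi,\psi)=\sum_{ij}\omega_{ij}(\varphi_i-\varphi_j)(\psi_i-\psi_j).
\]
We extend $\varphi\in\R^V$ linearly over these triangles. Then $\E_u(\varphi)=\E_u(\varphi,\varphi)$ is its Dirichlet integral in the metric $d_u$.

\begin{definition}\label{weights}
Positive weights $(a_i)_{i\in V}$ are $N$-admissible if $b_i\le Na_i$, and there is a measurable partition of $S$ into sets $S_i\subset B_g(v_i,Nh)$ with $|\Area_g(S_i)-a_i|\le Nha_i$.
\end{definition}

\begin{definition}
Let $\alpha\ge0$. The combinatorial Calabi flow with surgery with weights $a_i$ and exponent $\alpha$ is
\begin{equation}\label{flow}
a_ie^{\alpha u_i}\frac{du_i}{dt}=-(L(u)f)_i,\qquad f_i=\frac{K_i(u)}{a_ie^{\alpha u_i}},\qquad u(0)=0.
\end{equation}
\end{definition}

We fix $N$-admissible weights and write
\[
k_i(u)=\frac{K_i(u)}{a_i},\quad \langle\varphi,\psi\rangle=\sum_ia_i\varphi_i\psi_i,\quad \|\varphi\|_q^q=\sum_ia_i|\varphi_i|^q,\quad\|\varphi\|=\|\varphi\|_2.
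\]
We say that $u$ is \emph{$B$-bounded} if $\|u\|_\infty\le B$ and $\|k(u)\|\le B$. A function on $S$ is identified with its restriction to $V$ when it occurs in a discrete expression. The norms $L^q$ and $H^m$ refer to $g$. Finally, put
\[
\Lambda=\sqrt{\log(1/\delta)},\qquad \ep=h\Lambda,\qquad\eta=h\Lambda^2,
\]
so that $h\le\ep\le\eta$. The constants $c,C$ and those implied by $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on $g,N,B,\alpha$, but never on the triangulation. \emph{All statements below are made for $\eta$ sufficiently small in terms of the same data.}

\subsection{Organization of the paper}
Section \ref{s2} compares distances and areas within a discrete conformal class. Section \ref{s3} contains the estimates for discrete Laplace operators. In Section \ref{s4} we prove a common generalization of Theorem \ref{main} and Theorem \ref{main0}. Section \ref{s5} contains remarks and questions.

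\section{Polyhedral metrics in a discrete conformal class}\label{s2}
\subsection{Polyhedral approximations of Riemannian surfaces}
The following lemma goes back to Legendre and Gauss. We prove it because we need it for triangles of arbitrary shape.

\begin{lemma}\label{initial}
We have $K_i(0)=(K_g(v_i)+O(h))b_i$. There is a homeomorphism $(S,d_0)\to(S,g)$ which preserves the vertices and the triangles and has bi-Lipschitz constant $1+O(h^2)$.
\end{lemma}

\begin{proof}
Take a triangle with sides $l_1,l_2,l_3$ and half perimeter $s$. For bounded $\kappa$, let $\theta_\kappa$ be the angle facing $l_1$ in the comparison triangle of curvature $\kappa$. The function $Q(x)=\log\frac{\sin(\sqrt\kappa x)}{\sqrt\kappa x}$ is even, and $Q''=-\kappa/3+O(x^2)$. The half angle formula gives
\[
2\log\frac{\tan(\theta_\kappa/2)}{\tan(\theta_0/2)}=Q(s-l_2)+Q(s-l_3)-Q(s)-Q(s-l_2-l_3)
=l_2l_3\Big(\frac\kappa3+O(h^2)\Big).
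\]
Since $d\theta=dz/\cosh z$ for $z=\log\tan(\theta/2)$, we get $\theta_\kappa-\theta_0=\frac16(\kappa+O(h^2))l_2l_3\sin\theta_0$. By the angle comparison theorems, the Riemannian angle $\theta$ lies between the values of $\theta_\kappa$ for $\kappa=K_g(v_i)\pm Ch$, where $v_i$ is its vertex. Hence
\begin{equation}\label{angle}
\theta-\theta_0=\tfrac16(K_g(v_i)+O(h))\,l_2l_3\sin\theta_0 .
\end{equation}
Summing around $v_i$ proves the first assertion.

Use normal coordinates at $v_i$, which are $(1+O(h^2))$-bi-Lipschitz on the triangle. Let $\gamma(t)$, $0\le t\le1$, be the opposite side, and let $D=\det(\gamma,\dot\gamma)\neq0$. The Christoffel symbols at $x$ are $O(|x|)$, and $\Gamma_x(x,x)=0$. So the geodesic equation gives $|\ddot\gamma|\lesssim h|D|$ and $|\dot D|\lesssim h^2|D|$. Thus $D$ is constant up to a factor $1+O(h^2)$, and $\gamma$ is within $O(h|D|)$ of $\gamma_1(t)=(1-t)\gamma(0)+t\gamma(1)$ in $C^1$.

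The inverse of the matrix $(\gamma,\dot\gamma)$ has norm $O(h/|D|)$. Therefore the map $r\gamma(t)\mapsto r\gamma_1(t)$, $0\le r\le1$, has differential $\mathrm{Id}+O(h^2)$. Its image is a straight triangle with sides $l_2,l_3$ and included angle $\theta$. By \eqref{angle}, $\theta-\theta_0=O(h^2\sin\theta_0)$. So the linear map from this triangle to the Euclidean comparison triangle is $(1+O(h^2))$-bi-Lipschitz. The composite preserves arclength on all three sides, so these maps fit together.
\end{proof}

We identify $(S,d_0)$ with $(S,g)$ by this homeomorphism. Barycentric subdivision shows that the weights $b_i$ are $2$-admissible. Note also that $\|k(0)\|_\infty\lesssim1$, and that
\begin{equation}\label{mass}
\sum_{v_i\in B_g(x,r)}a_i\lesssim(r+h)^2.
\end{equation}

\subsection{Gu-Luo-Sun-Wu's discrete conformal theory}
Place a Delaunay triangle of a PL metric in the boundary plane of the upper half-space. Above it, on the hemisphere over its circumcircle, lies an ideal hyperbolic triangle. Decorate its vertices by the horospheres of Euclidean diameter $1$. These ideal triangles glue to a complete decorated hyperbolic surface, which vertical projection identifies with $S\setminus V$. We call it the \emph{dome} of the metric.

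An ideal arc is a geodesic of the dome running from a cusp to a cusp. Its $\lambda$-length is $e^{s/2}$, where $s$ is its signed length between the horocycles. The $\lambda$-length of a Delaunay edge is its Euclidean length.

\begin{theorem}[\cite{GLSW}; see also \cite{P,Sp}]\label{glsw}
Let $X$ be the dome of $d_0$.
\begin{enumerate}
\item For each $u\in\R^V$ there is a unique PL metric $d_u$ whose dome is $X$, decorated so that an ideal arc from $v_i$ to $v_j$ has $\lambda$-length $\lambda^u=e^{(u_i+u_j)/2}\lambda^0$. Its Delaunay triangulations are those given by the convex hull of the light cone vectors of the decoration.
\item $\R^V$ is a locally finite union of closed analytic cells, on each of which one triangulation is Delaunay. The map $u\mapsto K(u)$ is $C^1$, with Jacobian $L(u)$. The kernel of $L(u)$ consists of the constants.
\item $K$ induces a $C^1$ diffeomorphism from $\R^V$ modulo constants onto the set of $K\in(-\infty,2\pi)^V$ with $\sum_iK_i=2\pi\chi(S)$.
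\end{enumerate}
\end{theorem}

In particular $L$ is locally Lipschitz, so \eqref{flow} has a unique maximal solution. Through the common dome $X$, we regard all the $d_u$ as metrics on the same surface $S$. Let $y_u:X\to(0,\infty)$ be the Euclidean height on the dome of $d_u$. A curve parametrized by hyperbolic arclength $\tau$ has $d_u$-length $\int\sqrt{y_u^2-(y_u')^2}\,d\tau$.

\subsection{Distances under vertex scaling}
\begin{lemma}\label{length}
Let $u,\tilde u\in\R^V$ and $q=y_{\tilde u}/y_u$.
\begin{enumerate}
\item The $d_u$-length of an ideal arc is at most its $\lambda$-length $\lambda^u$.
\item On a Delaunay triangle of $d_u$ we have $q\le\max_je^{\tilde u_j-u_j}$, where $j$ runs over the vertices of the triangle.
\item A shortest path of length $\ell$ between two vertices in $d_u$ has $d_{\tilde u}$-length at most $\ell\sup q$, the supremum being taken along the path.
\end{enumerate}
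\end{lemma}

\begin{proof}
(1) Let $x\in[0,\ell]$ be $d_u$-arclength along the arc. Then $(x,y_u)$ is a curve in the upper half-plane from $0$ to $\ell$, with the same hyperbolic length element as the arc. Cut off its ends by horocycles of small diameter $r$. What remains has length $2\log(\lambda^u/r)$, and the two horocycles are at distance $2\log(\ell/r)$.

(2) Use the hyperboloid model of the universal cover of $X$. Let $\xi_j$ be the light cone vectors of the decoration $u$, so that those of $\tilde u$ are $e^{\tilde u_j-u_j}\xi_j$. Extend $1/y_u$ homogeneously with degree one. It is linear on the cone over each Delaunay triangle, and it takes one universal value $c_*$ at all the $\xi_j$. By the convex hull property it is concave, hence superadditive. The same holds for $\tilde u$. If $x=\sum t_j\xi_j$, with $t_j\ge0$, lies in the given triangle, then $1/y_u(x)=c_*\sum t_j$ and $1/y_{\tilde u}(x)\ge c_*\sum t_je^{u_j-\tilde u_j}$.

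(3) We may assume that the path has no vertex in its interior. Let $x\in[0,\ell]$ be its arclength. The curve $(x,y_u)$ consists of circular arcs with centers $(c_1,0),\dots,(c_m,0)$, the projections of the circumcenters of the triangles it crosses. It begins and ends at height zero. Together with the Delaunay condition, this gives $0\le c_1\le\dots\le c_m\le\ell$.

On the $j$-th arc write $x'=y_u\sin\vartheta$ and $y_u'=y_u\cos\vartheta$, so that $y_u\cot\vartheta=c_j-x$. By the Cauchy-Schwarz inequality,
\[
\sqrt{y_{\tilde u}^2-(y_{\tilde u}')^2}\le\frac{y_{\tilde u}-y_{\tilde u}'\cos\vartheta}{\sin\vartheta}=qx'+(x-c_j)q'=\big(q\,(x-c_j)\big)'.
\]
Integration gives a combination of values of $q$ with coefficients $c_1$, $c_2-c_1,\dots,\ell-c_m$. These are nonnegative and their sum is $\ell$.
\end{proof}

\begin{lemma}\label{coarse}
If $\|u\|_\infty\le B$, then every Delaunay triangle of $d_u$ has circumradius $\lesssim h$, $g$-diameter $\lesssim h$ and $d_u$-area $\gtrsim\delta^3$. Moreover $d_u(x,x')+h\asymp\dist_g(x,x')+h$ for all $x,x'\in S$.
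\end{lemma}

\begin{proof}
The circumradius of a Delaunay triangle is the distance from its circumcenter to $V$. For $d_0$ it is therefore $O(h)$. Join a point of a Delaunay triangle of $d_0$ to one of its vertices by a hyperbolic ray. On the dome of $d_0$ this ray is a circular arc of Euclidean length $\int y_0\,d\tau\lesssim h$. By Lemma \ref{length}(2), its $d_u$-length is at most $\int y_u\,d\tau\lesssim h$. This bounds the circumradii of $d_u$. Exchanging the roles of $0$ and $u$ then bounds the $g$-diameters.

Each point is now within $O(h)$ of the same vertex in both metrics. So the last assertion follows from Lemma \ref{length}(3). Finally, an ideal arc leaves the $g$-ball of radius $\delta/2$ about its initial vertex. By Lemma \ref{length}(1) it has $\lambda^u\gtrsim\lambda^0\gtrsim\delta$. The area of a triangle with circumradius $R$ is $l_1l_2l_3/4R$.
\end{proof}

\subsection{Voronoi areas under vertex scaling}
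The Voronoi cell of $v_i$ in $d_u$ has area $A_i(u)=\frac14\sum_{j\sim i}\omega_{ij}l_{ij}^2$. A single $A_i(u)$ need not be close to $e^{2u_i}A_i(0)$. The next lemma shows that the errors cancel to second order.

\begin{lemma}\label{area}
If $u$ is $B$-bounded, then $\sum_iA_i(u)e^{-2u_i}=\Area(S,g)+O(h^2)$.
\end{lemma}

\begin{proof}
A triangle $ijk$ with circumradius $R$ contributes $\frac18(l_{ij}^2\cot\theta_k+l_{ik}^2\cot\theta_j)$ to $A_i$. By the law of sines and Luo's formula $\partial\theta_i/\partial u_j=\frac12\cot\theta_k$ from \cite{L}, the derivative of this contribution in $u_j$ is
\[
\frac18\Big(l_{ij}^2\cot\theta_k-4R^2\frac{\partial(\theta_j+\theta_k)}{\partial u_j}\Big)=\frac18(l_{ij}^2+2R^2)\cot\theta_k .
\]
By homogeneity, the derivatives in $u_i,u_j,u_k$ add up to twice the contribution.

Put $\psi_i=e^{-2su_i}$ and $J(s)=\sum_iA_i(su)\psi_i$ for $0\le s\le1$. This function is continuous and piecewise analytic. Summing over a Delaunay triangulation of $d_{su}$, we find
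\[
J'(s)=-\frac14\sum_{ij}\omega_{ij}l_{ij}^2(\psi_i-\psi_j)(u_i-u_j)-\frac12\sum_{\triangle}R_\triangle^2\int_\triangle\nabla\psi\cdot\nabla u,
\]
where $\psi$ and $u$ are extended linearly. Since $\omega_{ij}\ge0$, we have $\E_{su}(\psi)\lesssim\E_{su}(u)$. Lemma \ref{coarse} now gives $|J'(s)|\lesssim h^2\E_{su}(u)$. On the other hand,
\[
\int_0^1\E_{su}(u)\,ds=\sum_iu_i\big(K_i(u)-K_i(0)\big)\lesssim1 .
\]
Finally, $J(0)=\Area(S,d_0)=\Area(S,g)+O(h^2)$.
\end{proof}

\section{Discrete Laplace operators}\label{s3}
\subsection{Sobolev inequalities}
We write $B_u(x,r)$ and $dA_u$ for the balls and the area measure of $d_u$.

\begin{lemma}\label{poincare}
There is $r_0\gtrsim1$ with the following property. If $u$ is $B$-bounded and $r\le r_0$, then $B_u(x,r)$ has area $\asymp r^2$, and for $\varphi\in\R^V$,
\[
\inf_{m\in\R}\int_{B_u(x,r)}|\varphi-m|\,dA_u\lesssim r\int_{B_u(x,2r)}|\nabla\varphi|\,dA_u .
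\]
\end{lemma}

\begin{proof}
We use two classical facts about polyhedral surfaces \cite{BZ}. A ball of radius $r$ has area at most $(2\pi+K^-)r^2/2$, where $K^-$ is the total negative curvature of the surface. A disk with area $A$, perimeter $\ell$ and total positive curvature $K^+$ satisfies $\ell^2\ge2(2\pi-K^+)A$. The first fact gives the upper bound for the area.

By \eqref{mass} and $\|k(u)\|\le B$, the sum of $|K_i(u)|$ over a $g$-ball of radius $r$ is $O(r+h)$. By Lemma \ref{coarse}, there is then $c_0\gtrsim1$ such that a Jordan curve of $d_u$-length $\ell\le c_0$ bounds a disk with $K^+\le\pi$. This disk has area at most $\ell^2/2\pi$.

Let $\Omega=\{\varphi>m\}$, where $m$ is not a value of $\varphi$ at a vertex. Its boundary is a finite union of disjoint Jordan curves. Let $\ell$ be the length of $\partial\Omega\cap B_u(x,2r)$, with $r\le c_0$. We claim that $\Omega$ or its complement meets $B_u(x,r)$ in area $O(r\ell)$.

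This is clear if $\ell\ge r$. Otherwise every component of $\partial\Omega$ which meets $B_u(x,r)$ lies in $B_u(x,2r)$. These components bound disks $D_j$ of total area at most $\ell^2/2\pi$. Modulo $2$, the function $1_\Omega+\sum_j1_{D_j}$ has no jumps in the connected set $B_u(x,r)$, so it is constant there. This proves the claim. The coarea formula then gives the stated inequality, with $m$ a median of $\varphi$.

By Lemma \ref{area}, the total area of $d_u$ is $\gtrsim1$. So the area $A(r)$ of $B_u(x,r)$ is less than half of it when $r\le r_0$ and $r_0$ is small. Apply the argument modulo $2$ on all of $S$, with $\Omega=B_u(x,r)$. It gives $A'(r)\ge\min\{c_0,\sqrt{2\pi A(r)}\}$ for almost every $r$. Hence $A(r)\gtrsim r^2$.
\end{proof}

Fix a maximal $h$-separated set $\{x_p\}$ in $(S,g)$. For a function or tensor $\Phi$ on $S$, put
\[
[\Phi]_q=\Big(h^2\sum_p\sup_{B_g(x_p,h)}|\Phi|^q\Big)^{1/q},\qquad[\Phi]=[\Phi]_2 .
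\]
Using balls of radius $Ch$ gives an equivalent norm. For $q\ge2$, Definition \ref{weights} and the mean value theorem give
\begin{equation}\label{norm1}
\|\Phi\|_q\lesssim[\Phi]_q,\quad[\Phi]_q\lesssim\|\Phi\|_{L^q}+h^{2/q}[\nabla\Phi],\quad\|\Phi\|_{L^2}\lesssim\|\Phi\|+h[\nabla\Phi].
\end{equation}
The Sobolev embedding on balls of radius $2h$ and the Brezis-Gallouet inequality \cite{BG} give
\begin{equation}\label{norm2}
[\Phi]\lesssim\|\Phi\|_{L^2}+h^2\|\Phi\|_{H^2},\qquad\sup|\Phi|\lesssim\Lambda\big(\|\Phi\|_{H^1}+h\|\Phi\|_{H^2}\big).
\end{equation}

\begin{lemma}\label{sobolev}
Let $u$ be $B$-bounded. There is a linear map $\varphi\mapsto\varphi^h$ from $\R^V$ to $C^\infty(S)$, which preserves constants, such that for $2\le q\le\infty$ and $\E=\E_u(\varphi)$,
\begin{equation}\label{smooth}
[\nabla\varphi^h]+h[\nabla^2\varphi^h]\lesssim\E^{1/2},\qquad[\varphi-\varphi^h]_q\lesssim h^{2/q}\Lambda\,\E^{1/2}.
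\end{equation}
Consequently,
\begin{gather}
\|\varphi\|_4\lesssim\E^{1/2}\quad\text{and}\quad\|\varphi\|_\infty\lesssim\Lambda\,\E^{1/2}\qquad\text{if }\textstyle\int\varphi^h\,dA_g=0,\label{sob}\\
\|\varphi\|_4^4\lesssim\|\varphi\|^4+\|\varphi\|^2\E+\eta^2\E^2\qquad\text{for all }\varphi.\label{lady}
\end{gather}
\end{lemma}

\begin{proof}
Let $\zeta_p$ be a partition of unity subordinate to the balls $B_g(x_p,2h)$, with $|\nabla^j\zeta_p|\lesssim h^{-j}$. Let $m_p$ be the $dA_u$-mean of $\varphi$ on $B_u(x_p,h)$, and put $\varphi^h=\sum_pm_p\zeta_p$. Let $\E_p$ be the Dirichlet integral of $\varphi$ on $B_u(x_p,Ch)$, with $C$ large. By Lemma \ref{coarse}, $\sum_p\E_p\lesssim\E$. By Lemmas \ref{coarse} and \ref{poincare}, $|m_p-m_{p'}|^2\lesssim\E_p$ when $\dist_g(x_p,x_{p'})\le4h$. This proves the first estimate.

Let $x\in B_g(x_p,h)$. Apply Lemma \ref{poincare} to dyadic balls about $x$, with radii decreasing from a multiple of $h$ to about $\delta^2$. The mean of $\varphi$ on the last ball differs from $m_p$ by at most a constant times
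\[
\int_{B_u(x_p,Ch)}\frac{|\nabla\varphi|}{d_u(x,\cdot)+\delta^2}\,dA_u\lesssim\Lambda\,\E_p^{1/2}.
\]
Here we used the Cauchy-Schwarz inequality and the upper bound for areas of balls. Triangles have area $\gtrsim\delta^3$, so on the last ball $|\nabla\varphi|\lesssim\delta^{-3/2}\E_p^{1/2}$. Hence the mean on that ball is $\varphi(x)+O(\E_p^{1/2})$. This proves the second estimate.

Now apply \eqref{norm1} and \eqref{norm2} to $\varphi^h$. The Sobolev inequality on $(S,g)$ and $h^{1/2}\Lambda\le1$ give \eqref{sob}. For \eqref{lady}, use
\[
\|\varphi\|_4\lesssim\|\varphi^h\|_{L^4}+h^{1/2}\Lambda\E^{1/2},\qquad\|\varphi^h\|_{L^2}\lesssim\|\varphi\|+\ep\E^{1/2},
\]
and Ladyzhenskaya's inequality $\|\Phi\|_{L^4}^2\lesssim\|\Phi\|_{L^2}\|\Phi\|_{H^1}$.
\end{proof}

\subsection{Comparison with the Laplace-Beltrami operator}
For smooth $\Phi$ put $\|\Phi\|_*=\|\Phi\|_{H^2}+h^2\|\Phi\|_{H^4}$. By \eqref{norm2} and interpolation,
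\begin{equation}\label{star}
[\nabla\Phi]+[\nabla^2\Phi]+\Lambda^{-1}\sup|\nabla\Phi|\lesssim\|\Phi\|_*.
\end{equation}

\begin{lemma}\label{consist}
If $u$ is $B$-bounded, $\varphi\in\R^V$ and $\Phi\in C^\infty(S)$, then
\[
\Big|\E_u(\varphi,\Phi)+\int_S\varphi^h\Delta\Phi\,dA_g\Big|\lesssim\ep\,\|\Phi\|_*\,\E_u(\varphi)^{1/2}.
\]
\end{lemma}

\begin{proof}
Embed $(S,g)$ isometrically in a Euclidean space, and let $\Pi$ be the nearest point projection onto $S$. Let $Z$ be the map from $(S,d_u)$ to this space which is linear on the Delaunay triangles and sends $v_i$ to $v_i$. Put $Y=\Pi\circ Z$. By Lemma \ref{coarse}, the image of $Z$ is within $O(h^2)$ of $S$, and $Y$ moves points by $O(h)$. In particular, $Y$ has degree one.

\emph{The map $Y$ is almost conformal.} For a Delaunay edge $ij$ of $d_u$, Lemmas \ref{initial} and \ref{length}(1) give
\begin{equation}\label{edge}
|Z_i-Z_j|\le\dist_g(v_i,v_j)\le(1+Ch^2)\lambda^0_{ij}=(1+Ch^2)e^{-(u_i+u_j)/2}l_{ij}.
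\end{equation}
We have $\omega_{ij}\ge0$ and $2e^{-u_i-u_j}\le e^{-2u_i}+e^{-2u_j}$. So Lemma \ref{area} yields
\[
\int|dZ|^2dA_u=\sum_{ij}\omega_{ij}|Z_i-Z_j|^2\le2(1+Ch^2)\sum_iA_i(u)e^{-2u_i}\le2\Area(S,g)+Ch^2.
\]
Also $|dY|\le(1+Ch^2)|dZ|$ and $\int Y^*dA_g=\Area(S,g)$. Hence the anticonformal part of $dY$ satisfies $\int|\bar\partial Y|^2dA_u\lesssim h^2$. In other words, if $*$ denotes the Hodge star of $d_u$ on the source and of $g$ on the target, then
\begin{equation}\label{hodge}
\|{*Y^*d\Phi}-Y^*{*d\Phi}\|_{L^2(d_u)}\lesssim h\sup|\nabla\Phi|.
\end{equation}

\emph{The energy of $Z$ does not concentrate.} We claim that
\begin{equation}\label{local}
\int_{B_g(x_p,h)}(1+|dZ|^2)\,dA_u\lesssim h^2.
\end{equation}
Multiply $x\mapsto x-x_p$ by a cutoff which equals $1$ on $B_g(x_p,Ch)$ and vanishes outside $B_g(x_p,2Ch)$. The product is $O(1)$-Lipschitz on $(S,g)$. By \eqref{edge}, its energy $\E_u$ is at most a constant times the sum of $A_i(u)$ over the vertices within $O(h)$ of $x_p$. This sum is $O(h^2)$ by Lemmas \ref{coarse} and \ref{poincare}. The linear interpolant of the product equals $Z-x_p$ on $B_g(x_p,h)$, which proves \eqref{local}.

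\emph{Interpolation.} Let $I\Phi$ be the linear interpolant of $\Phi$. Take a triangle $ijk$ with its largest angle at $v_i$. Let $M$ be the supremum of $|\nabla\Phi|+|\nabla^2\Phi|$ within $O(h)$ of it. The affine function
\[
I\Phi-\Phi(v_i)-d(\Phi\circ\Pi)_{Z_i}(Z-Z_i)
\]
vanishes at $v_i$. By \eqref{edge}, it is $O(Ml_{ij}^2)$ at $v_j$ and $O(Ml_{ik}^2)$ at $v_k$. So its gradient is $O(Ml_{jk}/\sin\theta_i)=O(MR)=O(Mh)$. It follows that $|dI\Phi-Y^*d\Phi|\lesssim Mh(1+|dZ|)$ on the triangle. By \eqref{local} and \eqref{star}, this difference has $L^2$ norm $O(h\|\Phi\|_*)$.

Combining this with \eqref{hodge}, \eqref{star} and Stokes' theorem, we obtain
\[
\E_u(\varphi,\Phi)=\int d\varphi\wedge*dI\Phi=-\int\varphi\,Y^*(\Delta\Phi\,dA_g)+O\big(\ep\|\Phi\|_*\E_u(\varphi)^{1/2}\big).
\]
By \eqref{local}, replacing $\varphi$ by $\varphi^h\circ Y$ in the last integral changes it by $O([\varphi-\varphi^h\circ Y][\nabla^2\Phi])$. By \eqref{smooth} and \eqref{star}, this is an error of the same size as before. Since $Y$ has degree one, the new integral equals $\int\varphi^h\Delta\Phi\,dA_g$.
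\end{proof}

\subsection{Green operators and the curvature map}
For $\rho\in\R^V$ with $\langle\rho,1\rangle=0$, let $\G\rho$ be the smooth function of mean zero which solves
\[
-\Delta\G\rho=e^{h^2\Delta}\Big(\sum_ia_i\rho_i\delta_{v_i}\Big),
\]
where $\delta_{v_i}$ is the Dirac mass. The operator $\G$ is independent of $u$, and $\langle\G\rho,\rho'\rangle=\langle\rho,\G\rho'\rangle$. By \eqref{norm1} and \eqref{norm2},
\[
|\langle\rho,\Phi\rangle|\lesssim\|\rho\|\big(\|\Phi\|_{L^2}+h^2\|\Phi\|_{H^2}\big).
\]
Duality and the spectral theorem then give
\begin{equation}\label{green}
\osc\G\rho+\|\G\rho\|_*\le C_0\|\rho\|,
\end{equation}
where $C_0$ depends only on $g$ and $N$.

We write $\varphi\approx_M\psi$ if there is a constant $m$ such that
\[
\|\varphi-\psi-m\|\lesssim\ep M\qquad\text{and}\qquad\|\varphi-\psi-m\|_\infty\lesssim\eta M .
\]
By \eqref{sob}, this follows from $\E_u(\varphi-\psi)^{1/2}\lesssim\ep M$ for any one $B$-bounded $u$.

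\begin{proposition}\label{linear}
Suppose that $u$ is $B$-bounded and $(L(u)\varphi)_i=a_i\rho_i$.
\begin{enumerate}
\item We have $\varphi\approx_{\|\rho\|}\G\rho$.
\item Suppose that $a_i\rho_i=a_i\Psi_1(v_i)+b_i\Psi_2(v_i)+O(ha_i)$, where $\Psi_1,\Psi_2,\Phi$ are smooth and $\Psi_1+\Psi_2=-\Delta\Phi$. Then $\varphi\approx_1\Phi$. The constants depend also on the $C^4$ norms of these functions.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Put $\psi=\varphi-\G\rho$ and $\E=\E_u(\psi)$. By Lemma \ref{consist} and \eqref{green},
\[
\E=\langle\rho,\psi\rangle-\E_u(\psi,\G\rho)=\langle\rho,\psi-e^{h^2\Delta}\psi^h\rangle+O(\ep\|\rho\|\E^{1/2}).
\]
By \eqref{smooth}, $\|\psi-\psi^h\|\lesssim\ep\E^{1/2}$. By \eqref{norm2}, the spectral theorem and \eqref{smooth},
\[
[\psi^h-e^{h^2\Delta}\psi^h]\lesssim h\|\nabla\psi^h\|_{L^2}+h^2\|\Delta\psi^h\|_{L^2}\lesssim h\E^{1/2}.
\]
Hence $\E^{1/2}\lesssim\ep\|\rho\|$.

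(2) Put $\psi=\varphi-\Phi-m$, with $m$ chosen so that $\psi^h$ has mean zero, and let $\E=\E_u(\psi)$. Then $[\psi^h]+[\nabla\psi^h]\lesssim\E^{1/2}$. By \eqref{smooth} and the admissibility of both systems of weights,
\[
\langle\rho,\psi\rangle=\int(\Psi_1+\Psi_2)\psi^h\,dA_g+O(\ep\E^{1/2}).
\]
By Lemma \ref{consist}, $\E_u(\psi,\Phi)$ is given by the same expression. Subtraction gives $\E\lesssim\ep\E^{1/2}$.
\end{proof}

\begin{proposition}\label{nonlinear}
Let $B\ge\|k(0)\|$, and let $\mathcal K_B$ be the set of $k\in\R^V$ with $\|k\|\le B$ and $\langle k,1\rangle=2\pi\chi(S)$. Every element of $\mathcal K_B$ equals $k(u)$ for some $u$, which is unique up to a constant and satisfies $\osc u\lesssim1$. If $k(u),k(\tilde u)\in\mathcal K_B$ and $\sigma=k(u)-k(\tilde u)$, then $u-\tilde u\approx_{\|\sigma\|}\G\sigma$.
\end{proposition}

\begin{proof}
For $k\in\mathcal K_B$ we have $|a_ik_i|\le Ba_i^{1/2}<2\pi$. So Theorem \ref{glsw}(3) gives existence and uniqueness. It also lifts the segment from $k(0)$ to $k$ to a $C^1$ path $u_s$ with $u_0=0$ and $\langle u_s,1\rangle=0$. This path satisfies $(L(u_s)u_s')_i=a_i(k_i-k_i(0))$.

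Put $B'=2B(C_0+2)$. As long as $\osc u_s\le B'$, the vector $u_s$ is $B'$-bounded. Then Proposition \ref{linear}(1) and \eqref{green} give $\osc u_s'\le2B(C_0+1)$ for small $\eta$. By continuity, $\osc u_s<B'$ for all $s\in[0,1]$.

Thus Proposition \ref{linear} applies along the lift of any segment in the convex set $\mathcal K_B$. Integrating it along the segment from $k(\tilde u)$ to $k(u)$ proves the last assertion.
\end{proof}

\section{Convergence of combinatorial Calabi flow with surgery}\label{s4}
The smooth counterpart of \eqref{flow} is
\begin{equation}\label{pde}
e^{\alpha U}\partial_tU=\Delta F,\qquad e^{\alpha U}F=K_g-\Delta U,\qquad U(0)=0 .
\end{equation}

\begin{theorem}\label{general}
Let $\alpha\ge0$, and let $(U,F)$ be a solution of \eqref{pde} on $[0,T)$ with $U(t)$ bounded in every $C^m(S)$. If $T=\infty$, assume that $\alpha\chi(S)\le0$ and that $U(t)$ converges in $C^\infty(S)$. Then the conclusions of Theorem \ref{main} hold for the flow \eqref{flow} with any $N$-admissible weights. The constants depend only on $g,N,\alpha,T$ and $U$.
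\end{theorem}

For $\alpha=2$ and $a_i=b_i$, the hypotheses hold by \cite{Ch,Chen,St}, and we obtain Theorem \ref{main}. For $\alpha=0$ they follow from the eigenfunction expansion of the solution. With equal weights, \eqref{flow} is then a constant time change of $\dot u=-L(u)K(u)$, which is the flow of \cite{ZX}. This gives Theorem \ref{main0}.

\begin{proof}
Constants may now depend on $U$ and $T$. Put $P(x)=\int_0^xe^{\alpha s}ds$. The two flows preserve the identities $\langle P(u),1\rangle=0$ and $\int P(U)\,dA_g=0$. Since $b_i\le Na_i$, it is enough to prove the estimates with the weights $a_i$.

\emph{Step 1: a comparison curve.} Let $\bar k(t)=e^{\alpha U}F+m(t)\in\R^V$, where the number $m(t)$ is chosen so that $\langle\bar k,1\rangle=2\pi\chi(S)$. By Gauss-Bonnet and Definition \ref{weights}, $m$ and $\dot m$ are $O(h)$. Let $M=\sup|U|$. Let $M_1$ be a bound for $\|\bar k(t)\|$ and $\|k(0)\|$ which is independent of the triangulation. We fix
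\[
B=e^{\alpha M}M_1+1 .
\]

Define $\bar u(t)$ by $k(\bar u)=\bar k$ and $\langle P(\bar u),1\rangle=0$. It is $C^1$ in $t$, and it is bounded by Proposition \ref{nonlinear}. By Lemma \ref{initial},
\[
a_i\bar k_i-K_i(0)=a_i(e^{\alpha U}F)(v_i)-b_iK_g(v_i)+O(ha_i),
\]
and $e^{\alpha U}F-K_g=-\Delta U$. Integrating Proposition \ref{linear}(2) along the lift of the segment from $k(0)$ to $\bar k$, we get $\bar u\approx_1U$. Next, $(L(\bar u)\dot{\bar u})_i=a_i(-\Delta\dot U(v_i)+O(h))$, so $\dot{\bar u}\approx_1\dot U$.

The additive constants in these two relations are $O(\ep)$. For the first, this follows from $\langle P(\bar u),1\rangle=0$ and $\langle P(U),1\rangle=O(h)$. For the second, it follows from $\langle e^{\alpha\bar u},\dot{\bar u}\rangle=0$ and $\langle e^{\alpha U},\dot U\rangle=O(h)$. Hence
\begin{equation}\label{ritz}
\|\bar u-U\|+\|\dot{\bar u}-\dot U\|\lesssim\ep,\qquad\|\bar u-U\|_\infty+\|\dot{\bar u}-\dot U\|_\infty\lesssim\eta .
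\end{equation}

Let $[0,T')\subset[0,T)$ be the maximal interval on which the solution $u$ exists and $\|k(u)\|<B$. There $u$ is bounded, by Proposition \ref{nonlinear} and $\langle P(u),1\rangle=0$. So Section \ref{s3} applies to $u(t)$, with a larger bound in place of $B$. We work on $[0,T')$ until we have shown that $T'=T$.

\emph{Step 2: the Calabi energy.} Put $\Cal=\langle e^{\alpha u},f^2\rangle=\langle e^{-\alpha u},k(u)^2\rangle$. Since $\dot K=L\dot u$ and $L$ is symmetric,
\begin{equation}\label{dC}
\dot\Cal=-2\langle e^{\alpha u},\dot u^2\rangle-\alpha\langle e^{\alpha u},f^2\dot u\rangle,\qquad\E_u(f)=-\langle e^{\alpha u},f\dot u\rangle .
\end{equation}
We have $\|f\|\lesssim1$, so $\E_u(f)\lesssim\|\dot u\|$. By \eqref{lady}, $\|f\|_4^4\lesssim1+\|\dot u\|+\eta^2\|\dot u\|^2$. For small $\eta$ it follows that
\begin{equation}\label{calabiest}
\dot\Cal\le-c\|\dot u\|^2+C .
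\end{equation}
As $0\le\Cal\lesssim1$, we get $\int_I\|\dot u\|^2dt\lesssim1$ on every interval $I$ of length at most $1$.

\emph{Step 3: the relative entropy.} Put
\[
w=u-\bar u,\qquad\sigma=k(u)-\bar k,\qquad H=\sum_ia_i\int_{\bar u_i}^{u_i}(s-\bar u_i)e^{\alpha s}ds\asymp\|w\|^2 .
\]
By Proposition \ref{nonlinear}, $w\approx_{\|\sigma\|}\G\sigma$. The normalizations of $u$ and $\bar u$ force $\min w\le0\le\max w$. So \eqref{green} gives $\|w\|\lesssim\|\sigma\|$.

For a suitable constant $m'$, the function $\Phi=\G\sigma+m'$ satisfies $\|w-\Phi\|_\infty\lesssim\eta$ and $\|\Phi\|_*\lesssim1$. By \eqref{norm1} and \eqref{star}, $\|\Phi\|_{L^2}\lesssim\|w\|+\eta$. Agmon's inequality $\sup|\Phi|^2\lesssim\|\Phi\|_{L^2}\|\Phi\|_{H^2}$ now gives
\begin{equation}\label{sup}
\|w\|_\infty\lesssim(\|w\|+\eta)^{1/2}.
\end{equation}

Let $p=e^{\alpha u}\dot u$ and $\bar p=e^{\alpha\bar u}\dot{\bar u}$. Both are orthogonal to the constants, and so is $\sigma$. We compute
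\[
\dot H=\langle w,p\rangle-\langle P(u)-P(\bar u),\dot{\bar u}\rangle=\langle w,p-\bar p\rangle+O(\|\dot{\bar u}\|_\infty\|w\|^2).
\]
By the symmetry of $\G$,
\[
\langle w,p-\bar p\rangle=\langle\sigma,\G p-\G\bar p\rangle+O\big(\ep\|\sigma\|(1+\|\dot u\|)\big).
\]
The flow equation and Proposition \ref{linear}(1) give $\G p\approx_{\|\dot u\|}-f$.

To treat $\G\bar p$, let $\rho=-\Delta F+O(h)$ be the projection of $-\Delta F$ orthogonal to the constants. The two parts of Proposition \ref{linear}, applied to the same solution $\varphi$, give $\G\rho\approx_1F$. By \eqref{ritz}, $\|\bar p+\rho\|\lesssim\ep$. Hence $\G\bar p+F$ is a constant up to an error $O(\ep)$ in the norm $\|\cdot\|$.

Put $\bar f=e^{-\alpha\bar u}\bar k$. By \eqref{ritz}, $\|\bar f-F\|\lesssim\ep$ and $\|\bar f-F\|_\infty\lesssim\eta$. So the main term of $\dot H$ is $-\langle\sigma,f-\bar f\rangle$, where
\begin{equation}\label{fdiff}
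f-\bar f=e^{-\alpha u}\sigma-\bar f\,(1-e^{-\alpha w}).
\end{equation}
Using Young's inequality on the error terms, we arrive at
\begin{equation}\label{dH}
\dot H\le-c\|\sigma\|^2+\langle\sigma,\bar f\,(1-e^{-\alpha w})\rangle+C\|\dot{\bar u}\|_\infty\|w\|^2+C\ep^2(1+\|\dot u\|^2).
\end{equation}

The second term is $O(\|\sigma\|\|w\|)$, and $H(0)\lesssim\ep^2$ by \eqref{ritz}. By Step 2 and Gronwall's lemma, on any fixed bounded time interval we have
\begin{equation}\label{Hest}
H(t)+\int_I\|\sigma\|^2dt\lesssim\ep^2\qquad\text{for }|I|\le1 .
\end{equation}

Suppose now that $T=\infty$. Then $\dot U\to0$, and $F$ tends uniformly to a constant $F_\infty$ with $\alpha F_\infty\le0$. The second term of \eqref{dH} equals
\[
\alpha F_\infty\langle\sigma,w\rangle+O\big((\sup|F-F_\infty|+\eta+\|w\|_\infty)\|\sigma\|\|w\|\big).
\]
Since $L\ge0$, we have $\langle\sigma,w\rangle=\sum_i(K_i(u)-K_i(\bar u))(u_i-\bar u_i)\ge0$. Recall also that $\|w\|\lesssim\|\sigma\|$. So there are $T_0$ and $c_1>0$, independent of the triangulation, such that
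\[
\dot H\le-cH-c\|\sigma\|^2+C\ep^2(1+\|\dot u\|^2)\qquad\text{if }t\ge T_0\text{ and }\|w\|_\infty\le c_1 .
\]
As long as $\|w\|_\infty\le c_1$, this inequality and Step 2 extend \eqref{Hest} beyond $T_0$ with a constant independent of time. Then \eqref{sup} gives $\|w\|_\infty\lesssim\sqrt\eta$, which is smaller than $c_1/2$ for small $\eta$. By continuity, \eqref{Hest} holds on all of $[0,T')$.

In all cases, \eqref{ritz}, \eqref{sup}, \eqref{fdiff} and \eqref{Hest} give \eqref{est1} and $\|u-U\|_\infty\lesssim\sqrt\eta$ on $[0,T')$.

\emph{Step 4: $T'=T$.} Let $t<T'$. If $t\ge\ep$, then by \eqref{Hest} there is $t'\in[t-\ep,t]$ with $\|\sigma(t')\|^2\lesssim\ep$. If $t<\ep$, take $t'=0$. In both cases $\|k(u(t'))\|\le M_1+O(\sqrt\eta)$. By \eqref{calabiest}, $\Cal(t)\le\Cal(t')+C\ep$. Since $\|u\|_\infty\le M+O(\sqrt\eta)$, we obtain
\[
\|k(u(t))\|^2\le e^{2\alpha M}M_1^2+O(\sqrt\eta)\le(B-\tfrac12)^2 .
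\]
The solution also stays in a compact subset of $\R^V$. So $T'<T$ would contradict the maximality of $T'$.

\emph{Step 5: distances.} Fix $t$ and put $\tilde g=e^{2U(t)}g$. Divide a shortest $\tilde g$-path between two vertices into $O(h^{-1/2})$ pieces of length $O(h^{1/2})$. Move each division point by $O(h)$ to a vertex. If $v,v'$ are consecutive vertices obtained in this way, a shortest $d_0$-path between them stays within $O(h^{1/2})$ of $v$. In that region $u_j=U(t,v)+O(\sqrt\eta)$. So parts (2) and (3) of Lemma \ref{length} give
\[
d_u(v,v')\le(1+O(\sqrt\eta))\dist_{\tilde g}(v,v').
\]
Summing, we get $d_u\le\dist_{\tilde g}+O(\sqrt\eta)$ on $V\times V$. The reverse inequality is proved in the same way, starting from a shortest $d_u$-path and using Lemma \ref{coarse}. This completes the proof of \eqref{est2}.

\emph{Step 6: exponential convergence.} Let $T=\infty$. The mean $f_*=2\pi\chi(S)/\langle e^{\alpha u},1\rangle$ of $f$ is constant in time. The quantity $\Cal_0=\langle e^{\alpha u},(f-f_*)^2\rangle$ differs from $\Cal$ by a constant. By \eqref{dC},
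\[
\dot\Cal_0=-2\langle e^{\alpha u},\dot u^2\rangle+2\alpha f_*\E_u(f)-\alpha\langle e^{\alpha u},(f-f_*)^2\dot u\rangle ,
\]
and $\alpha f_*\le0$. By \eqref{sob} and \eqref{dC},
\[
\Cal_0\lesssim\|f-f_*\|_4^2\lesssim\E_u(f)\lesssim\Cal_0^{1/2}\|\dot u\| .
\]
Hence $\dot\Cal_0\le-c\|\dot u\|^2\le-c'\Cal_0$ whenever $\Cal_0$ is below a fixed threshold. By \eqref{est1} and $F\to F_\infty$, the threshold is reached before a time which is independent of the triangulation. Therefore $\int_t^\infty\|\dot u\|^2ds\lesssim e^{-ct}$ for large $t$. Summing over unit intervals shows that $u(t)$ converges, with the stated estimate.
\end{proof}

\section{Remarks and questions}\label{s5}
The difference between Theorem \ref{main} and Theorem \ref{main0} can be seen from scaling. Multiplying all lengths by $r$ slows the Calabi flow by the factor $r^4$, but it changes neither $K_i$ nor $\omega_{ij}$. The two factors $e^{2u_i}$ in \eqref{introflow} restore this behaviour, and they are the only source of nonlinearity that survives in the limit.

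On the sphere our estimate holds on bounded time intervals only. The round metrics form a noncompact family, and the term $\alpha F_\infty\langle\sigma,w\rangle$ in Step 3 has the wrong sign. We do not claim that the discrete flow converges as $t\to\infty$ in this case.

The separation $\delta$ is needed in Lemma \ref{sobolev}, to control a function at a single vertex by its energy. We do not know whether it can be removed from Theorem \ref{main}. Our proof also uses that the initial curvature is bounded. Since the input of the algorithm in \cite{ZX} is a polyhedral surface, it is natural to ask the following question.

\medskip
\noindent\textbf{Question.} Fix a PL metric, and run \eqref{introflow} on finer and finer subdivisions of it. Do the solutions converge to a Calabi flow which is smooth for $t>0$ and tends to the given cone metric as $t\to0$?

\end{document}
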